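\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\numberwithin{equation}{section}

\begin{document}
\title{The catenary degree of Krull monoids with large homocyclic class group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{non-unique factorizations, Krull monoids, catenary degree, set of distances, zero-sum sequence}
\subjclass[2020]{11B30, 11R27, 13F05, 20M13}

\begin{abstract}
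Let $H$ be a Krull monoid with prime divisors in all classes, and suppose that its class group $G$ is finite of rank $r \ge 4$ and exponent $n$. For all $n$ that are sufficiently large in terms of $r$, we prove that the catenary degree satisfies $\mathsf c(H) \le r\lfloor n/2 \rfloor + 1$, with equality if and only if $G \cong C_n^r$. In particular, the lower bound of Geroldinger, Grynkiewicz and Schmid is the precise value for these homocyclic groups, and their set of distances is $[1, r\lfloor n/2\rfloor - 1]$. We also determine both invariants for $C_m \oplus C_{2m}^{r-1}$ with $m$ large.
\end{abstract}

\maketitle

\section{Introduction} \label{1}

Let $H$ be a Krull monoid with finite class group $G$, where $|G| \ge 3$, and with a prime divisor in each class. Rings of algebraic integers are the classical examples. The catenary degree $\mathsf c(H)$ is the least $N$ such that any factorization of an element can be transformed into any other by repeatedly exchanging at most $N$ atoms for at most $N$ atoms. The set of distances $\Delta(H)$ consists of the gaps between consecutive factorization lengths of elements. Both depend only on $G$, and it is a long-standing problem to compute them from the group invariants.

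Geroldinger, Grynkiewicz and Schmid \cite{GGS} showed that $\mathsf c(H) = 2 + \max \Delta(H) = \daleth(H)$ under a mild hypothesis on the Davenport constant, where $\daleth(H)$ involves only products of two atoms. For $G = C_n^r$ with $r \ge 2$, their results give
\[
r \lfloor n/2 \rfloor + 1 \le \mathsf c(H) \le \big(\tfrac56 + o(1)\big)\, rn \qquad (n \to \infty).
\]
Precise values have remained scarce. They are known for cyclic groups and elementary $2$-groups, for $C_2^{r-1} \oplus C_4$ and $C_2 \oplus C_{2n}$ (Geroldinger and Zhong \cite{GZ}), and for some small groups such as $C_3^3$ \cite{GGS} and, very recently, $C_4^3$ (Geroldinger, Lin and Yang \cite{GLY}). The Davenport constant of $C_n^r$ is now known for large $n$ by work of Gao, Geroldinger, Wang and Zeng \cite{GGWZ}. This verifies the hypothesis of \cite{GGS} for these groups, but it does not narrow the above range.

We determine the value. For every $r \ge 4$ and all large $n$, with no restriction on the prime divisors of $n$, we show that $G \cong C_n^r$ implies
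\[
\mathsf c(H) = r \lfloor n/2 \rfloor + 1 \quad \text{and} \quad \Delta(H) = [1,\, r \lfloor n/2 \rfloor - 1],
\]
and that every other group of rank $r$ and exponent $n$ has smaller catenary degree (Theorem \ref{5.1} and Corollary \ref{5.2}). The ranks $2$ and $3$ are not covered (see Remark \ref{5.3}).

In Section \ref{3} we solve a continuous version of the problem, in which atoms are replaced by circuits of lattice vectors. In Section \ref{4} we deduce that an extremal zero-sum sequence contains about $n/2$ copies of each of $\pm e_1, \ldots, \pm e_r$, for some basis $(e_1, \ldots, e_r)$. In Section \ref{5} we count the contribution of the remaining terms exactly. The exchange argument used throughout extends \cite[Lemmas 5.1 and 5.2]{GGS}. Passing from long sequences to convex geometry is an idea used for other zero-sum problems in \cite{Za, GGWZ}, and our polynomial arguments build on Olson \cite{Ol} and on Alon and F\"uredi \cite{AF}.

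\section{Preliminaries} \label{2}

We follow the notation of \cite{GHK, GGS}. For integers $a, b$, let $[a,b]$ be the discrete interval between them. Let $\mathcal B(G)$ be the monoid of zero-sum sequences over an abelian group $G$. Its atoms are the minimal zero-sum sequences, and their maximal length is the Davenport constant $\mathsf D(G)$. We write $\sigma(S)$ for the sum of a sequence $S$ and $\mathsf v_x(S)$ for the multiplicity of $x$. Terms are regarded as distinguishable, so subsequences can be treated as subsets.

\medskip\noindent
{\bf Arithmetical invariants.} Let $\mathsf L(a)$ be the set of lengths of $a$, and let $\daleth(H)$ be the supremum of $\min(\mathsf L(uv) \setminus \{2\})$ over all atoms $u, v$, where $\min \emptyset = 0$. For $H$ as in the Introduction, the invariants $\mathsf c$, $\Delta$, $\daleth$ of $H$ agree with those of $\mathcal B(G)$, written $\mathsf c(G)$, $\Delta(G)$, $\daleth(G)$, and
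\begin{equation} \label{known}
\daleth(G) \le 2 + \max \Delta(G) \le \mathsf c(G), \qquad \daleth(C_n^r) \ge r\lfloor n/2 \rfloor + 1 \quad (n, r \ge 2)
\end{equation}
(\cite[Section 3 and Proposition 4.1]{GGS}). The set $\Delta(G)$ is an interval with minimum $1$ \cite{GY}. About the Davenport constant we need only Girard's theorem \cite{Gi} that $\mathsf D(C_n^r) = rn + o(n)$ for fixed $r$.

\medskip\noindent
{\bf Red sets and cuts.} Let $G$ be finite with $c = \mathsf c(G) \ge 3$, and let $A \in \mathcal B(G)$ have minimal length subject to having catenary degree $c$ (compare the proof of \cite[Theorem 4.2]{GGS}). Call two factorizations of $A$ equivalent if they are joined by a chain whose steps exchange at most $c-1$ atoms for at most $c-1$ atoms. There are at least two classes, and at most one contains a factorization of length less than $c$. Fix a class $\mathcal R$ in which all lengths are at least $c$.

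By minimality, factorizations sharing an atom are equivalent. Hence, for a zero-sum set $\emptyset \ne X \subsetneq A$, all factorizations refining $\{X, A \setminus X\}$ lie in one class. We call $X$ \emph{red} if this class is $\mathcal R$, and a \emph{cut} otherwise. Both kinds exist, and nested or disjoint sets are of the same kind. If $U$ is a cut, $V = A \setminus U$ and $W$ is a red atom, then $U \setminus W$ and $V \setminus W$ are zero-sum free. Thus $|A| \le 3\mathsf D(G)$.

For $Y \subset A$ we put
\[
\delta(Y) = \sigma(Y \cap U) - \sigma(Y \cap V).
\]
The symmetric difference $U \sd Y$ has sum zero if and only if $\delta(Y) = 0$.

\begin{lemma} \label{2.1}
Let $\delta(Y) = 0$ and $X = U \sd Y$. If $Y \cap W \in \{W \cap U, W \cap V\}$ for some red set $W$, then $X$ is not a cut. If $X$ is not a cut, then every factorization refining $\{X, A \setminus X\}$ has at least $c$ atoms, each of which meets $Y$. In particular, $|Y| \ge c$ in this case.
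\end{lemma}

\begin{proof}
In the first statement, $W$ lies in $X$ or in $A \setminus X$. In the second, the factorization belongs to $\mathcal R$, and an atom missing $Y$ would be a red subset of $U$ or of $V$.
\end{proof}

\noindent
{\bf Two auxiliary results.} For $x \in \Z^s$, let $T^x$ denote the corresponding Laurent monomial.

\begin{lemma} \label{2.2}
Let $p$ be a prime, and let $Q$ be a sequence over $\Z^s$ which lies in a subspace of dimension $d$ and has length $|Q| > d(p-1)$.
\begin{enumerate}
\item The coefficients of $\prod_{x \in Q}(1 - T^x)$ at the exponents in $p\Z^s$ add up to $0$ modulo $p$.
\item Let $\mu$ be a linear form that is nonnegative on $Q$. Suppose that the terms in $\ker \mu$ are $a_j$ copies of $g_j$ and $b_j$ copies of $-g_j$, with linearly independent $g_j$ and $a_j + b_j < p$. Then $Q$ has a subsum in $p\Z^s \setminus \{0\}$.
\end{enumerate}
\end{lemma}

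\begin{proof}
By \cite{Ol}, a product of more than $d(p-1)$ elements of the augmentation ideal of $\mathbb F_p[C_p^d]$ vanishes. This gives part 1. In part 2 the constant term is $\prod_j \binom{a_j+b_j}{a_j}$, which is prime to $p$.
\end{proof}

\begin{lemma} \label{2.3}
Fix $r, K \in \N$. If all atoms dividing $B \in \mathcal B(C_n^r)$ have length at most $K$, then all but $o(n)$ terms of $B$ lie in a set of $O(1)$ group elements.
\end{lemma}

\begin{proof}
Fix a factorization of $B$ and $h \in \N$. Choose distinct atoms $W_1, \ldots, W_M$, each occurring at least $h$ times in it, and terms $a_i$ of $W_i$, such that the sums $\sum j_i a_i$ with $j_i \in [0,h]$ are distinct and $M$ is maximal. Then $(h+1)^M \le n^r$.

Let $x$ be a term of another atom occurring at least $h$ times, with $x$ in no $\supp(W_i)$. By maximality, $jx + \sum j_i a_i = 0$ for some $j \in [1,h]$ and $|j_i| \le h$. As $-a_i$ is the sum of the other terms of $W_i$, the sequence $x^j \prod W_i^h$ is divisible by an atom containing $x$. This atom has length at most $K$, which leaves $O((M+1)^K)$ possibilities for $x$. So $O((M+1)^{K^2})$ atoms occur at least $h$ times. Taking $h = 1$ and $h = \lceil \sqrt n\, \rceil$, we find that $(\log n)^{O(1)}$ distinct atoms occur, and only $O(1)$ of them occur at least $\sqrt n$ times.
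\end{proof}

\section{Fractional factorizations in lattices} \label{3}

A \emph{circuit} is a zero-sum sequence over $\Z^s \setminus \{0\}$ with minimally linearly dependent support and coprime multiplicities. It is \emph{linear} if it spans a line, a \emph{digon} if it has the form $g(-g)$, and a \emph{triangle} if it consists of three distinct terms.

A \emph{weighting} $k$ assigns a number $k(W) \ge 0$ to each circuit, and its \emph{value} is $|k| = \sum k(W)$. The circuits of positive weight are its \emph{blocks}. We put $m_k(x) = \sum_W k(W) \mathsf v_x(W)$ and call $k$ a \emph{decomposition} of $m_k$. Every finitely supported $m \colon \Z^s \setminus \{0\} \to \R_{\ge 0}$ with $\sum m(x) x = 0$ has a decomposition, because the circuits span the extreme rays of the cone of nonnegative relations.

\begin{definition} \label{3.1}
Let $k$ be a weighting.
\begin{enumerate}
\item The lines spanned by the linear blocks are the \emph{axes} of $k$, and $F$ denotes their span. We call $k$ \emph{adapted} if the axes are linearly independent and, for each nonlinear block, the elements of its support off the axes are minimally dependent modulo $F$.
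\item We call $k$ \emph{optimal} if every finitely supported $k_0 \le k$ has minimal value among the decompositions of $m_{k_0}$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{3.2}
Every finitely supported $m \colon \Z^s \setminus \{0\} \to \R_{\ge 0}$ with $\sum m(x)x = 0$ has an adapted decomposition.
\end{lemma}

\begin{proof}
Take a decomposition with the fewest axes. Suppose that $\sum f_j = 0$ for nonzero vectors $f_j$ on distinct axes. From the linear blocks on the $j$th axis, withdraw masses with sums $\vartheta f_j$ and $-\vartheta f_j$. The masses of the first kind together decompose into nonlinear circuits, and so do those of the second kind. Increasing $\vartheta$ eventually removes an axis, a contradiction. So the axes are independent.

Next take a fraction $\vartheta \le 1$ of each nonlinear block. Split its part off the axes into positive relations modulo $F$ of minimal support, and complete each to a relation by mass on the axes. The completed relations decompose into nonlinear circuits of the required form. The mass left on an axis for linear blocks, weighted by the lengths of the vectors, is the same on both half-axes, is affine in $\vartheta$, and is positive for $\vartheta = 0$. By minimality it cannot vanish for any $\vartheta \le 1$. Hence we may take $\vartheta = 1$.
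\end{proof}

\begin{definition} \label{3.3}
Let $m^+, m^- \colon \Z^s \setminus \{0\} \to \R_{\ge 0}$ and $m = m^+ + m^-$. A \emph{signed vector} is a pair $(x, \varepsilon)$ with $m^\varepsilon(x) > 0$, and its \emph{direction} is $\varepsilon x$. Given a circuit over $\supp(m)$, choose a signed vector above each element of its support. Those of one fixed sign form a \emph{side}. We call $m^\pm$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A)] If $0 \le y_x < m(x)$ for all $x$ in a finite set and $\sum y_x x \in \Z^s$, then $\sum y_x x = 0$.
\item[(B)] Let $\mathcal Y$ be a finite set of signed vectors containing a side, and let $0 < y_{x,\varepsilon} < m^\varepsilon(x)$ for $(x,\varepsilon) \in \mathcal Y$. If $\sum y_{x,\varepsilon}\, \varepsilon x$ lies in the group generated by the directions of $\mathcal Y$, then $\sum y_{x,\varepsilon} \ge 2$.
\end{enumerate}
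\end{definition}

Let $m^\pm$ be admissible. By (B) with $\mathcal Y = \emptyset$, no side is empty. Let $\E \subset \supp(m)$ be finite. By the Farkas lemma, there is a linear form $\mu_0$ that is nonnegative on the directions of all signed vectors above $\E$, such that the directions in its kernel satisfy a relation with all coefficients positive. Applying (B) to a small multiple of this relation shows that
\begin{equation} \label{ker}
\ker \mu_0 \ \text{contains no circuit over } \E.
\end{equation}
If $\E$ generates a cyclic group $\Z g$ and supports a circuit, then all these directions lie on one ray. Applying (B) to multiples of $m^\pm$ gives
\begin{equation} \label{line}
\sum_{lg \in \E} |l|\, m(lg) \le 1.
\end{equation}
Together with (A), this shows that $m(x) + m(-x) \le 1$ for every $x$.

\begin{proposition} \label{3.4}
Let $m^\pm$ be admissible, and let $k$ be an adapted weighting with $m_k \le m$. Then $|k| \le s/2$. If $|k| = s/2$ and $k$ is optimal, then the blocks are $s$ digons, each of weight $1/2$.
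\end{proposition}

\begin{proof}
Let $\E$ be the set of terms of blocks, and let $g_j$ generate the group generated by the elements of $\E$ on the $j$th axis. We call the $\pm g_j$ \emph{units}. Let $\mu$ be a linear form vanishing on $F$ but on no element of $\E \setminus F$.

For each block $W$ we form a sequence $Q_W$ from either $W$ or $-W$. Each term $le$ on an axis, with $e$ a unit and $l \in \N$, contributes $e^l$. Each term $lx$ with $\mu(x) > 0$, with $x$ primitive and $l \in \N$, contributes $x^l$. The other terms are dropped. All subsums of $Q_W$ lie in
\[
Z_W = \Big\{ \sum y_x x \ \Big|\ 0 \le y_x \le \mathsf v_x(W) \Big\} = -Z_W.
\]
Take $\lfloor (p-1)k(W) \rfloor$ copies of $Q_W$ for finitely many blocks $W$. By (A), the resulting sequence has no subsum in $p\Z^s \setminus \{0\}$. By \eqref{line}, it has fewer than $p$ terms on each axis. Lemma \ref{2.2}.2, with $p \to \infty$, yields
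\[
\sum_W k(W)\, |Q_W| \le s.
\]

One of the two signs gives $|Q_W| \ge 2$. This is clear for linear blocks. As $k$ is adapted, a nonlinear block inside $F$ meets at least two axes. A block not inside $F$ has terms with $\mu > 0$ and with $\mu < 0$, and it has a term on an axis or at least three terms outside $F$. Hence $|k| \le s/2$.

Now let $|k| = s/2$ and let $k$ be optimal. Then $|Q_W| \le 2$ for all choices of $\mu$ and of the sign. If $W$ meets no axis, then $\mu$ can be made positive on all elements of $\supp(W)$ but any prescribed one. It follows that all elements of $\E \setminus F$ are primitive, and that each block is a digon $g_j(-g_j)$ or has one of the following forms, where $e, e'$ are units:
\begin{enumerate}
\item[(I)] $x^q e e'$, with $e$ and $e'$ on different axes;
\item[(II)] $xye$, with $x, y \notin F$;
\item[(III)] a triangle whose plane meets $F$ only in $0$.
\end{enumerate}
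There are at most $s$ digons among the blocks, each of weight at most $1/2$. So it suffices to exclude (I), (II) and (III).

There are only finitely many blocks. Otherwise infinitely many are triangles, and we can select an infinite family of them in which each of the three terms is either constant or longer than all terms of the earlier triangles. No two terms of this family are opposite, so all circuits over them have length at least $3$. By optimality, they have length exactly $3$. Finitely many of the triangles positively span the span of the family, so every further term lies in a circuit whose other elements come from these. This leaves finitely many possible terms, a contradiction.

By linear programming duality, there is $\omega \colon \E \to \R$, extended additively to sequences, such that
\begin{equation} \label{dual}
\omega(C) \le 1 \ \text{for all circuits $C$ over $\E$, with equality for all blocks.}
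\end{equation}
Decreasing $m^\pm$, we may assume that $m = m_k$. For fixed supports, the conditions $m = m_k$, $|k| = s/2$, (A) and (B) involve only finitely many lattice points. After eliminating the variables $y$, they form a Boolean combination of rational linear inequalities. Hence we may assume that $k$ and $m^\pm$ are rational.

From now on, $p$ is a large prime congruent to $1$ modulo their common denominator. We put $Z = \sum k(W) Z_W$. By (A), the set $(p-1)Z$ contains no nonzero point of $p\Z^s$. We always choose the signs so that $|Q_W| = 2$, and we set $\tau(x) = \sum_W k(W) \mathsf v_x(Q_W)$. For a subspace $\Psi$, let $\tau(\Psi)$ and $m(\Psi)$ be the total masses in $\Psi$.

Assume that $W$ is a block which is not a digon, and put $\Phi = F + \spn W$. We take for $\mu$ a small perturbation of a form $\mu_1$ that vanishes on $\Phi$ but on no element of $\E \setminus \Phi$. Let $v = \sigma(Q_W)$.

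\begin{enumerate}
\item[{\bf A1.}] There is a subspace $\Psi \ni v$, spanned by elements of $\Phi \cap \supp(\tau)$, with $\tau(\Psi) \ge \dim \Psi$.
\end{enumerate}

{\it Proof of {\bf A1}.} The product $f = \prod_x (1 - T^x)^{(p-1)\tau(x)}$ has $s(p-1)$ factors. Fix $l \in \N$. Replacing $l$ copies of $Q_W$ by $-Q_W$ turns $f$ into $T^{-lv}f$, so all exponents of $(1 - T^{-lv})f$ lie in $(p-1)Z$. By Lemma \ref{2.2}.1, the coefficients of $f$ at $0$ and at $lv$ are congruent modulo $p$. Since $\mu_1 > 0$ on $\supp(\tau) \setminus \Phi$, only factors with $x \in \Phi$ contribute to them.

Let $X$ consist of the $g_j$ and the elements of $\supp(\tau)$ in $\Phi \setminus F$. For $x \in X$, put $\alpha = \tau(x)$, $\beta = \tau(-x) < 1$ and $\tau_x = \alpha + \beta$. The constant term of $(1 - T^x)^{(p-1)\alpha}(1 - T^{-x})^{(p-1)\beta}$ is prime to $p$. For fixed $y \ge 0$, the coefficient of $T^{yx}$ divided by this constant term is congruent to
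\[
\phi_x(y) = \prod_{i=0}^{y-1} \frac{\alpha + i}{1 - \beta + i}.
\]
For $y < 0$ we have $\phi_x(y) = 0$ if $\beta = 0$. Otherwise the same formula holds for $|y|$, with $\alpha$ and $\beta$ interchanged. Thus $\phi_x(y) = O((1+|y|)^{\tau_x - 1})$. As infinitely many $p$ are available, we obtain the identity of rational numbers
\begin{equation} \label{identity}
1 = \sum \prod_{x \in X} \phi_x(y_x),
\end{equation}
summed over all $(y_x) \in \Z^X$ with $\sum y_x x = lv$ and $y_x \ge 0$ for $x \notin F$. Applying $\mu$ and using the independence of the $g_j$, we see that all $y_x$ are $O(l)$.

Split the sum into $(\log l)^{O(1)}$ ranges $2^{d_x} \le 1 + |y_x| < 2^{d_x+1}$, and put $X_i = \{x \mid d_x \ge i\}$. Choose a basis of $\spn X$ in $X$ that contains a basis of each $\spn X_i$. The $y_x$ outside this basis determine the others. So a range contributes $O(2^E)$, where
\[
E = \sum_{i \ge 1} \Big( \sum_{x \in X_i} \tau_x - \dim \spn X_i \Big).
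\]
The distance from $lv$ to $\spn X_i$ is $O(2^i)$. Hence $v \in \spn X_i$ for $i \le \log_2 l - O(1)$, while $X_i = \emptyset$ for $i \ge \log_2 l + O(1)$. If {\bf A1} failed, we would have $E \le -\epsilon \log_2 l + O(1)$ with a fixed $\epsilon > 0$. Then the right side of \eqref{identity} would tend to $0$ as $l \to \infty$. \qed

\smallskip
If $W = x^q e e'$ has form (I), then {\bf A1} gives $m(\R e) = m(\R e') = 1$. Since $Z$ is the sum of the segments from $-\frac12 m(z) z$ to $\frac12 m(z) z$, it contains $\frac12(q + m(x))x$, and (A) forces $q = 1$. Thus all blocks are digons or triangles, and collinear elements of $\E$ are equal or opposite.

\begin{enumerate}
\item[{\bf A2.}] (i) If a plane $\Psi$ contains a circuit over $\E$, then $m(\Psi) \le 2$.

\noindent (ii) Let $\Psi$ have a basis $b, e, e'$ with $\pm e, \pm e' \in \E$. Suppose that each other element of $\E \cap \Psi$ is, up to sign, a corner of the square $b + \{0, e, e', e + e'\}$ and occurs only in blocks inside $\Psi$. Then $\tau(\Psi) < 3$.
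\end{enumerate}

{\it Proof of {\bf A2}.} Take $(p-1)k(W')$ copies of each block $W'$, and give signs to their terms in accordance with $m^\pm$. Each triangle then has a short side and a long side, of one and two terms, with the same sum of directions.

Let $Y$ be a set of these terms whose directions have sum $p\lambda$, with $0 \ne \lambda \in \Z^s$. We claim that $|Y| \ge 2p$, with strict inequality if $Y$ contains a whole triangle. Since $p\lambda \notin (p-1)Z$, the set $Y$ contains two terms of one block, and hence a side. Since $p$ is large, $\lambda$ lies in the group generated by the directions of $Y$. So (B) applies to the multiplicities of $Y$ divided by $p$. If $Y$ contains a triangle, we may first move a little mass from its long side to its short side. This proves the claim.

We now apply Lemma \ref{2.2}.2 to directions, using the form $\mu_0$ of \eqref{ker}.

(i) The space $\Psi \cap \ker \mu_0$ is at most a line. If $m(\Psi) > 2$, then there are $2p-1$ terms in $\Psi$, and they contain a set $Y$ as above. This is impossible.

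(ii) By \eqref{ker}, $\ker \mu_0$ contains neither $e$ nor $e'$. So it contains at most two corners, and these are independent. Let $t$ be the total weight of the triangles in $\Psi$. Then $\tau(\Psi) + t \le m(\Psi) \le 2t + 2$. If $\tau(\Psi) \ge 3$, it follows that $t \ge 1$ and $m(\Psi) \ge 4$. We can therefore select $3p-2$ terms in $\Psi$, namely one whole triangle, the long sides of $p-2$ further triangles, and $p-1$ terms outside these triangles. They contain a set $Y$ as above. Whenever $Y$ meets one of these triangles precisely in its long side, replace that side by the short one. Afterwards $|Y| \le 2p$, and $|Y| < 2p$ unless $Y$ contains a whole triangle. This contradicts the claim. \qed

\smallskip
Let $\Psi$ be minimal in {\bf A1}. Since $\pm v$ is the term of $W$ not used in $Q_W$, we have $m(\Psi) > \tau(\Psi) \ge \dim \Psi$. Thus
\begin{equation} \label{notplane}
\Psi \ \text{is neither a line nor a plane containing a circuit over $\E$.}
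\end{equation}
Call a subspace $\Psi_0 \supset \spn W$ a \emph{carrier} if $\Psi_0 \cap F$ is spanned by axes and all elements of $\Phi \cap \supp(\tau)$ outside $\Psi_0$ are units. Each axis has mass at most $1$, so minimality implies that every carrier contains $\Psi$. By \eqref{notplane}, $\spn W$ is not a carrier. This excludes form (I).

Let $\Lambda_W$ be the lattice generated by the units and the terms of $W$. Each $z \in \Lambda_W$ is the sum of a unique sequence $S(z)$ of units and terms of $W$ which omits one of each pair $\pm g_j$ and one of the terms of $W$ outside $F$. The support of $S(z)$ is linearly independent. If $z \in \E \cap \Phi$ has order $q$ modulo $\Lambda_W$, then $z^q S(-qz)$ is a circuit, and so
\begin{equation} \label{own}
q\,\omega(z) + \omega(S(-qz)) \le 1.
\end{equation}
Suppose that $z$ is the only term in $\Phi$ of a block $zz'z''$. Then $(z'z'')^q S(qz)$ is also a circuit, and adding the two inequalities gives $q + \omega(S(qz)S(-qz)) \le 2$. The sequence $S(qz)S(-qz)$ is a nonempty product of digons $g_j(-g_j)$ and copies of $W$. So $q = 1$ and there is just one factor. Therefore
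\begin{equation} \label{single}
\text{if a block has exactly one term $z$ in $\Phi$, then $z$ is a unit or a term of $\pm W$.}
\end{equation}
Adding a linear form to $\omega$ preserves \eqref{dual}, so we may assume that $\omega = 1/2$ on the units. Let $\|\cdot\|$ be the $\ell^1$-norm on $F$ with respect to the $g_j$.

\medskip\noindent
CASE 1: Some block $W = xye$ has form (II).

Every triangle $W'$ among the blocks in $\Phi$ has the form $x'y'e'$, with $x' \equiv \gamma x \bmod F$ and $\gamma > 0$. Choose $W$ within $\Phi$ so that always $\gamma \ge 1$, and normalize $\omega(x) = \omega(y) = 1/4$. The elements $x'$ and $y'$ have the same order $q$ modulo $\Lambda_W$. Adding their inequalities \eqref{own} gives
\[
1 + \gamma + \|x' + \gamma y\| + \|y' + \gamma x\| \le 4/q.
\]
If $q \ge 2$, then $x' = -y \in \Lambda_W$, which is absurd. So $q = 1$, and all summands are integers. If $\gamma \ge 2$, then one norm vanishes, contrary to primitivity. Hence $\gamma = 1$ and $\|x' + y\| + \|y' + x\| \le 2$.

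Thus each $W'$ defines an edge $\{x', -y'\}$ of the grid $x + \sum \Z g_j$. Any $W'$ can take the role of $W$, so any two of these edges meet or are opposite sides of a unit square. With $\mu(x) > 0$, we may choose either endpoint of the edge as the term of $Q_{W'}$ outside $F$.

If the edges meet pairwise, then they have a common vertex, because the grid has no $3$-cycles. Choose this vertex for every $W'$. By \eqref{single}, $\spn W$ is then a carrier, a contradiction.

Otherwise two edges are opposite sides of a unit square. A third edge must meet or be opposite to each of them, so it is a side of the same square. Applying \eqref{single} to the two opposite edges shows that elements of $\Phi \setminus F$ occur only in blocks inside $\Phi$. Hence the span $\Psi_0$ of the square is a carrier. Let $v$ be an endpoint of the edge of $W$, and choose on each edge the endpoint adjacent to $v$. Then indeed $v = \sigma(Q_W)$, and $\Psi$ is spanned by some of $e_1, e_2, v - e_1, v - e_2$, where $e_1, e_2$ are units. If $\Psi$ were a plane, it would contain a digon. So $\Psi = \Psi_0$ by \eqref{notplane}, contradicting {\bf A2}(ii).

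\medskip\noindent
CASE 2: All blocks other than digons have form (III).

Let $W = abd$, and normalize $\omega = 1/3$ on its terms. Since $\spn W$ is not a carrier, \eqref{single} shows that some block $W'$ in $\Phi$ is a triangle spanning a different plane. By \eqref{own}, each term $z$ of $W'$ has $\omega(z) \le 2/3$, and $\omega(z) \le 1/6$ if $z \notin \spn W$. At least two terms lie outside $\spn W$, and $\omega(W') = 1$. So equality holds throughout, and after relabeling
\[
W' = (-a)(-b-e)(-d+e) \quad \text{for a unit } e.
\]
In particular, two triangular blocks in $\Phi$ that span different planes are negatives of each other modulo $F$. The plane of any triangular block in $\Phi$ differs from that of $W$ or of $W'$, say of $W'$. This block is then congruent to $W$ modulo $F$. Hence it spans the plane of $W$, and so it equals $W$. Thus $W$ and $W'$ are the only triangular blocks in $\Phi$.

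By \eqref{single}, applied to both, the other blocks meet $\Phi \setminus F$ only in $\pm a$. So $\Psi_0 = \spn\{b, a, e\}$ is a carrier satisfying the hypotheses of {\bf A2}(ii). Choose $\mu(a), \mu(b) > 0$. Then $Q_W = ab$, $Q_{W'} = a(b+e)$ and $v = a + b$. The only plane through $v$ spanned by two of $a, b, e, b+e$ is $\spn W$. Hence $\Psi = \Psi_0$, again a contradiction.
\end{proof}

\section{A structural result for extremal sequences} \label{4}

Fix $r \ge 4$. For each $n$ in an infinite set, let $G_n$ be a subgroup of $C_n^r$ with
\[
c = \mathsf c(G_n) \ge r\lfloor n/2 \rfloor + 1.
\]
Choose $A \in \mathcal B(G_n)$, the class $\mathcal R$ and a cut $U$ as in Section \ref{2}, and let $V = A \setminus U$. Then $|A| \le 3rn + o(n)$. We fix a nonprincipal ultrafilter on the set of these $n$. Limits and the symbols $o$, $O$ refer to it, and statements are asserted for almost all $n$ with respect to it.

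\begin{proposition} \label{4.1}
There is a basis $(e_1, \ldots, e_r)$ of $C_n^r$ such that each of $\pm e_1, \ldots, \pm e_r$ occurs at least $n/2 - o(n)$ times in $A$. In particular, $G_n = C_n^r$.
\end{proposition}

\begin{proof}
Remove a red atom from $A$, and factor the rest by repeatedly removing a longest atom. For $K \in \N$, let $B_K$ be the product of those of the latter atoms which have length at most $K$. Then $B_K \subset B_{K+1}$, all atoms dividing $B_K$ are red and have length at most $K$, and
\begin{equation} \label{minlength}
\min \mathsf L(B_K) \ge c - 1 - |A|/K \ge (r/2 - 3r/K - o(1))\,n.
\end{equation}

We first construct the limit. Let $\E_K$ be the set of elements $x = (x_n)$ of the ultraproduct of the groups $C_n^r$ with $\lim \mathsf v_{x_n}(B_K)/n > 0$. By Lemma \ref{2.3}, $\E_K$ is finite and accounts for all but $o(n)$ terms of $B_K$. Let $\Gamma_K$ be the group it generates, let $\Lambda_K$ be $\Gamma_K$ modulo torsion, and let $\bar x$ denote the image of $x$ in $\Lambda_K$. Since $\Gamma_K$ is finitely presented, $x \mapsto x_n$ extends from $\E_K$ to a homomorphism $\Gamma_K \to C_n^r$, and this is injective on any fixed finite set. As the atoms dividing $B_K$ have bounded length,
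\begin{equation} \label{lift}
\text{zero-sum subsequences of $B_K$ over $\E_K$ have sum zero in $\Gamma_K$.}
\end{equation}

No $x \in \E_K$ has finite order, since otherwise copies of $x$ would form a red subset of $U$ or $V$. For $z \in \Lambda_K$, let $m_K^+(z)$ be the limit of $1/n$ times the number of terms $x \in \E_K$ of $B_K \cap U$ with $\bar x = z$. Define $m_K^-$ likewise with $V$, and put $m_K = m_K^+ + m_K^-$. By \eqref{lift}, $\sum m_K(z) z = 0$, and some fixed zero-sum sequence over $\Gamma_K$ has support $\E_K$.

The rank of $\Lambda_K$ is at most $r$. Otherwise the pigeonhole principle gives a nontrivial relation in $C_n^r$, with coefficients $o(n)$, between $r+1$ elements of $\E_K$ that are independent in $\Lambda_K$. Adding $o(n)$ copies of the fixed zero-sum sequence contradicts \eqref{lift}.

To verify admissibility we use the following rounding. Let $x_i \in \Gamma_K$ and $\sum y_i \bar x_i = \sum z_i \bar x_i$, with $y_i \in \R$ and $z_i \in \Z$. The integer relations between the $x_i$ form a full lattice in the space of real relations between the $\bar x_i$. So there are integers $v_i = ny_i + O(1)$ with $\sum v_i x_i = n \sum z_i x_i$, and this element vanishes in $C_n^r$.

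Given $y$ as in (A) for $m_K$, add a small multiple of $m_K$ and distribute the result proportionally over $\E_K$. Rounding gives a zero-sum subsequence of $B_K$, and \eqref{lift} yields (A). Given $y$ as in (B), the same distribution and rounding give $Y \subset B_K$ with $\delta(Y) = 0$ and $|Y| = n \sum y_{x,\varepsilon} + O(1)$. The circuit in question lifts to $\E_K$, and a power of the lift is a red set. Because the inequalities for $y$ are strict, we can choose a copy of it that meets $Y$ precisely in its part in $U$, or precisely in its part in $V$. By Lemma \ref{2.1}, $\sum y_{x,\varepsilon} \ge r/2 \ge 2$.

Let $Z_K = \{\sum y_z z \mid 0 \le y_z \le m_K(z)\}$. These symmetric convex bodies increase with $K$, as do the lattices $\Lambda_K$, whose rank is eventually some $s \in [1,r]$. By (A) and Minkowski's theorem, the volume of $Z_K$ is at most $2^s$ times the covolume of $\Lambda_K$. Hence $\Lambda_K$ is eventually a fixed lattice $\Z^s$. Moreover, the $Z_K$ contain a fixed ball and have bounded volume, so they are uniformly bounded. Thus
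\begin{equation} \label{moment}
\sum_z m_K(z)\, |z| \ \text{ is bounded independently of $K$,}
\end{equation}
and $m^\pm = \sup_K m_K^\pm$ is admissible.

Any decomposition $k'$ of $m_K$ gives a factorization of $B_K$, as follows. Lift each block by choosing, for each element of its support, one preimage in $\E_K$. Distribute the weight of the block over the lifts, choosing the preimages independently and in proportion to their masses. If a lift $\widetilde W$ receives the weight $w$ and its sum has order $q$, then $\widetilde W^q$ is an atom, and we use it $wn/q - o(n)$ times. Only $o(n)$ terms remain. So \eqref{minlength} implies
\begin{equation} \label{value}
|k'| \ge \sum w/q \ge r/2 - 3r/K.
\end{equation}

Let $k_K$ be an adapted decomposition of $m_K$ (Lemma \ref{3.2}), and let $k$ be a pointwise limit of a subsequence. By \eqref{moment}, the circuits whose terms have large total norm carry uniformly small weight. So $|k| = \lim |k_K| \ge r/2$.

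The weighting $k$ is adapted. Indeed, any finitely many of its blocks are blocks of one $k_K$, so its axes are independent. Given a nonlinear block, consider a relation modulo $F$ between its elements off the axes of $k$. On the elements off the axes of $k_K$, the coefficients are proportional to the multiplicities in the block. By the independence of these axes, the same then holds for all coefficients.

Proposition \ref{3.4} now gives $s = r$ and $|k| = r/2$. Furthermore, $k$ is optimal. For if a finitely supported $k_0 \le k$ could be replaced by some $k'$ of smaller value, then $k_K + \frac12(k' - k_0)$ would violate \eqref{value} for large $K$. Hence the blocks of $k$ are digons $g_j(-g_j)$ of weight $1/2$, with independent $g_1, \ldots, g_r$.

If preimages of $g_j$ and $-g_j$ in $\bigcup \E_K$ had nonzero sum, then they would form a lift with $q \ge 2$ and with weight bounded away from zero. This again violates \eqref{value} for large $K$. So $\pm g_j$ have unique preimages $\pm e_j$. For each $\epsilon > 0$, these occur at least $(1/2 - \epsilon)n$ times in some $B_K$.

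If $(e_1, \ldots, e_r)$ is not a basis of $C_n^r$, then $\sum a_j e_j = 0$ for some $a \in (\Z/n\Z)^r$ of prime order. If this order is $2$, then there is a set $Y$ with $\delta(Y) = 0$ consisting of $n/2$ terms $\pm e_j$ for each $j$ with $a_j \ne 0$. It meets some red set $e_j(-e_j)$ in exactly one term. So $c \le rn/2$ by Lemma \ref{2.1}, a contradiction.

Suppose that the order is odd. For each $j$, at most one of $a_j, 2a_j, \ldots, 2^r a_j$ lies at distance less than $2^{-r-2}n$ from $n/2$. Thus some nonzero multiple of $a$ has all coordinates of absolute value at most $(1/2 - 2^{-r-2})n$. It defines a zero-sum subsequence of some $B_K$ that violates \eqref{lift}.
\end{proof}

\section{The precise value of the catenary degree} \label{5}

\begin{theorem} \label{5.1}
For every $r \ge 4$ there is $n_0(r)$ such that, for all $n \ge n_0(r)$ and all subgroups $G \subset C_n^r$,
\[
\mathsf c(G) \le r \lfloor n/2 \rfloor + 1,
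\]
with equality if and only if $G = C_n^r$.
\end{theorem}

\begin{corollary} \label{5.2}
Let $r \ge 4$ and $n \ge n_0(r)$, and let $H$ be a Krull monoid with class group $G$ and prime divisors in all classes.
\begin{enumerate}
\item If $G \cong C_n^r$, then $\daleth(H) = \mathsf c(H) = r\lfloor n/2 \rfloor + 1$ and $\Delta(H) = [1, r\lfloor n/2 \rfloor - 1]$.
\item If $n = 2m$ and $G \cong C_m \oplus C_{2m}^{r-1}$, then $\daleth(H) = \mathsf c(H) = rm$ and $\Delta(H) = [1, rm - 2]$.
\end{enumerate}
\end{corollary}

\begin{remark} \label{5.3}
The proof gives no explicit value of $n_0(r)$, and it leaves open whether the formula for $C_n^r$ holds for all $n$. The hypothesis $r \ge 4$ provides the constant $2$ in (B), on which {\bf A2} depends. We make no claim for $r \le 3$.
\end{remark}

We keep the setting of Section \ref{4} and use coordinates with respect to the basis of Proposition \ref{4.1}. The terms $\pm e_j$ of $A$ are \emph{basic of type $j$}. Let $n_j$ be their number, and let $R$ be the set of nonbasic terms.

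Let $U$ be any cut and $V = A \setminus U$. Since $e_j(-e_j)$ is red, we may change signs so that all copies of $e_j$ lie in $U$ and all copies of $-e_j$ lie in $V$. Then every term of type $j$ has $\delta$-value $e_j$. By Lemma \ref{2.1}, if $\delta(Y) = 0$ and $Y$ contains some but not all terms of one type, then $U \sd Y$ is not a cut. As $c > n$, it follows that $n_j \le n$. So each of $\pm e_j$ occurs $n/2 + o(n)$ times, and $\gamma = n - \min_j n_j = o(n)$.

\begin{lemma} \label{5.4}
Suppose that $\delta(Y) = 0$, that $|Y \cap R| = o(n)$, and that $U \sd Y$ is not a cut. Then $Y$ contains $n/2 + o(n)$ terms of each type.
\end{lemma}

\begin{proof}
We first show that there are only $o(n)$ pairwise disjoint sets $I$ of either of the following kinds:
\begin{enumerate}
\item[(a)] $I$ contains no term of type $i$, and $\delta(I) \in \{e_i, 2e_i\}$;
\item[(b)] $I \subset R$ and $\delta(I) = e_i \pm e_j$, with $i \ne j$.
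\end{enumerate}
Otherwise, since $|A| = O(n)$, there are $\gamma + 1$ disjoint such sets of bounded size with the same $\delta$-value. In case (a), complete their union by fewer than $n_i$ terms of type $i$ to a set with $\delta$-value $0$. Lemma \ref{2.1} gives $c \le n + o(n)$, which is false. The case $e_i - e_j$ reduces to (a) by adding a term of type $j$ to each set.

In the case $e_i + e_j$, complete the union by $n - \gamma - 1$ terms of each of the types $i$ and $j$. Let $Y'$ be the resulting set, and take a factorization as in Lemma \ref{2.1}. Disregard the $o(n)$ atoms that meet $Y' \cap R$ or contain a term of type $i$ or $j$ outside $Y'$. If another atom meets $Y'$ in only one term, then its other terms form a set of kind (a). So all but $o(n)$ atoms meet $Y'$ at least twice, and again $c \le n + o(n)$.

Now take a factorization as in Lemma \ref{2.1} for $Y$, and let $d$ be the number of its atoms of the form $e_j(-e_j)$. If any other atom misses $Y \cap R$ and has at most two basic terms, then its part in $R$ is of kind (a) or (b). Hence
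\[
rn/2 - O(1) \le c \le d + (rn - 2d)/3 + o(n).
\]
Thus $d \ge rn/2 - o(n)$. Each of these $d$ atoms has exactly one term in $Y$, and the assertion follows.
\end{proof}

\begin{lemma} \label{5.5}
We have $|R| = o(n)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider $R \cap U$. This set is zero-sum free, because it lies in a cut and misses a red set. Let $\emptyset \ne Y \subset R \cap U$ with $|Y| = o(n)$, and suppose that no coordinate of $\delta(Y)$ lies in $[1, \gamma]$ modulo $n$. Then $Y$ can be completed to a set with $\delta$-value $0$ by a nonempty set of basic terms that exhausts no type. By Lemma \ref{5.4}, all coordinates of $\delta(Y)$ are then $n/2 + o(n)$.

Put $w = \mathsf D(C_n^r) - r(n - 1 - 2\gamma) = o(n)$. Double any $w$ terms of $R \cap U$ and append $\prod e_j^{n-1-2\gamma}$. A zero-sum subsequence of the result yields a nonempty subset $Y$ of the $w$ terms such that no coordinate of $2\delta(Y)$ lies in $[1, 2\gamma]$. By the first paragraph, the coordinates of $\delta(Y)$ are $n/2 + u_j$, where $u_j = o(n)$ and either $u_j \le 0$ or $u_j > \gamma$.

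If $|R \cap U| \ge (2^r + 1)w$, then two disjoint such sets satisfy the same alternative in every coordinate. For their union, all coordinates of the $\delta$-value are $o(n)$ and lie outside $[1, \gamma]$. This contradicts the first paragraph.
\end{proof}

We will use the following fact, which underlies \cite{AF}: a real polynomial $P$ with $\sum_{x \in \{0,1\}^N} (-1)^{x_1 + \cdots + x_N} P(x) \ne 0$ has degree at least $N$. Indeed, every monomial that omits a variable contributes $0$ to this sum.

\begin{proof}[Proof of Theorem \ref{5.1}]
If the theorem fails for infinitely many $n$, then by \eqref{known} there are groups $G_n$ as in Section \ref{4} with $G_n \ne C_n^r$ or $c > r\lfloor n/2 \rfloor + 1$. In view of Proposition \ref{4.1}, it suffices to prove that $c \le r\lfloor n/2 \rfloor + 1$.

Call $X \subset R$ \emph{small} if $\sigma(X)$ has a representative $\tilde\sigma(X) \in \Z^r$ with all coordinates of absolute value at most $n/4$. If $X'$ is a zero-sum set and not a cut, then Lemma \ref{5.4}, applied to $U \sd X'$, shows that $X' \cap R$ is small with $\tilde\sigma(X' \cap R) = o(n)$. Every small set arises in this way, by adding at most $n/4$ terms of each type. The estimate is uniform, since we may choose a worst set for each $n$. Consequently $R$ is small, disjoint unions and differences of nested small sets are small, and $\tilde\sigma$ is additive on them. By the pigeonhole principle, any $4^r$ terms of $R$ contain a nonempty small set.

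Choose the cut $U$ and disjoint minimal nonempty small sets $Y_1, \ldots, Y_l$, each contained in $U$ or in $V$, such that
\[
R_0 = R \setminus (Y_1 \cup \ldots \cup Y_l)
\]
has as few terms as possible. Then $R_0 \cap U$ and $R_0 \cap V$ contain no nonempty small set, so $|R_0| < 2 \cdot 4^r$. As $\sigma(U) = 0$, all coordinates of $\sigma(R_0 \cap U)$ are $n/2 + o(n)$. In particular, $R_0 \ne \emptyset$.

For $y \in \R^r$, put $\theta(y) = y_1$ if $n$ is odd, and $\theta(y) = y_1 + \cdots + y_r$ if $n$ is even. Choose a small $X^* \subset R_0$ that maximizes $\theta(\tilde\sigma(X^*))$, so that $R_0 \setminus X^*$ minimizes this quantity. Partition $X^*$ and $R_0 \setminus X^*$ into minimal nonempty small sets $Y_{l+1}, \ldots, Y_t$.

Complete each $Y_i$ to a zero-sum set $W_i$ by $|\tilde\sigma(Y_i)_j|$ terms of type $j$, for each $j$. This takes $o(n)$ basic terms in all, so the $W_i$ can be chosen disjoint. They are red, and they are atoms by the minimality of the $Y_i$. The remaining terms form $k_j$ atoms $e_j(-e_j)$ for each $j$. Thus
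\begin{equation} \label{count}
c \le t + k_1 + \cdots + k_r.
\end{equation}
Let $\rho_j$ be the number of terms of type $j$ in $W_{l+1}, \ldots, W_t$. Call the basic terms outside $W_1, \ldots, W_l$ \emph{free}. There are $n - \beta_j$ free terms of type $j$, where
\[
0 \le \beta_j = n - 2k_j - \rho_j = o(n).
\]
Note that $\beta_j > 0$ if some term of type $j$ is not free.

We now lift $\delta$ to an additive function $\eta$ with values in $\R^r$. Its domain consists of those subsets of $W_1 \cup \ldots \cup W_l \cup R_0$ which split none of $Y_1, \ldots, Y_l$. On basic terms and on $Y_1, \ldots, Y_l$, let $\eta$ be the representative of $\delta$ of size $o(n)$. For each of the boundedly many $x \in R_0$, represent $\delta(x)$ in $[0,n-1]^r$ and put $\eta(x) = \delta(x) - n \lim (\delta(x)/n)$. Then $\eta = o(n)$, and $\delta(Y) \equiv \eta(Y) + n\xi \bmod n\Z^r$ with $\xi$ in a fixed finite set. Hence, if a coordinate of $\delta(Y)$ is represented by an integer of size $o(n)$, then this integer is the corresponding coordinate of $\eta(Y)$. The same holds for differences $\delta(Y) - \delta(Y')$.

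For $i \le l$, one of $W_i \cap U$ and $W_i \cap V$ consists of basic terms only, and we call it the \emph{pure part}. It is nonempty because $W_i$ is red. Both parts have the same $\eta$-value $h_i \in \N_0^r \setminus \{0\}$. Since $\delta(A) = 0$,
\begin{equation} \label{total}
\eta(R_0) + 2(h_1 + \cdots + h_l) = \beta := (\beta_1, \ldots, \beta_r).
\end{equation}

Call $Y \subset R_0$ \emph{central} if $X = (R_0 \cap U) \sd Y$ is small. In that case
\[
\eta(Y) = \eta(R_0 \cap U) - \tilde\sigma(X) \in (n/2 + \Z)^r.
\]
Let $\Omega$ be the set of all $\theta(\eta(Y))$ with $Y$ central. By the choice of $X^*$, its diameter is at most $\rho = \theta(\rho_1, \ldots, \rho_r)$. So $|\Omega| \le \rho + 1$. If $n$ is odd, then $0 \notin \Omega$.

Let $Y$ be in the domain of $\eta$, and try to complete it by free terms to a set $Y'$ with $\delta(Y') = 0$. One of the following occurs.
\begin{enumerate}
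\item[(i)] No completion exists. Then $\eta(Y)_j \in [1, \beta_j - 1]$ for some $j$.
\item[(ii)] $U \sd Y'$ is not a cut. Then its part in $R$ is small, so $Y \cap R_0$ is central.
\item[(iii)] $U \sd Y'$ is a cut. Then $Y'$ contains no term or all terms of type $j$, and accordingly $\eta(Y)_j = 0$ or $\eta(Y)_j = \beta_j$. Each of $Y_1, \ldots, Y_l$ lies in the new cut or in its complement. By the minimality of $R_0$, none of $Y_{l+1}, \ldots, Y_t$ does.
\end{enumerate}

\medskip\noindent
CASE 1: $0 \notin \Omega$.

Consider the $2t$ \emph{pieces} $W_i \cap U$, $W_i \cap V$ for $i \le l$, and $Y_i \cap U$, $Y_i \cap V$ for $i > l$. Call $j$ \emph{special} if $n$ is odd, $j \ge 2$ and $\rho_j = 0$. In that case $\beta_j$ is odd. Put $\beta_j^* = \beta_j - 1$ for special $j$, and $\beta_j^* = \beta_j$ otherwise. For a union $Y$ of pieces, let
\[
P(Y) = \prod_{j=1}^r \prod_{u=1}^{\beta_j^*} \big(\eta(Y)_j - u\big) \cdot \prod_{w \in \Omega} \big(\theta(\eta(Y \cap R_0)) - w\big).
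\]
This is a polynomial in the indicator variables of the pieces, and $P(\emptyset) \ne 0$.

Suppose that $P(Y) \ne 0$. Then (iii) holds, and for each $i$ the set $Y$ contains both pieces or neither. For $i \le l$ this follows from Lemma \ref{2.1}, and for $i > l$ from (iii). So $Y$ has an even number of pieces.

If $j$ is not special, then $\eta(Y)_j = 0$. Moreover, $Y$ then contains no term of type $j$, since otherwise $\eta(Y)_j = \beta_j > 0$. Hence $\eta(Y \cap R_0)_j = 0$ for all such $j$, and so $\theta(\eta(Y \cap R_0)) = 0$. If $j$ is special, then $\prod_{u=1}^{\beta_j - 1}(y - u)$ takes the same value at $y = 0$ and at $y = \beta_j$. Therefore $P(Y) = P(\emptyset)$.

It follows that the alternating sum of $P$ is nonzero, and thus
\[
2t \le \deg P \le \sum_j \beta_j^* + \rho + 1.
\]
For even $n$, the right side equals $\sum (n - 2k_j) + 1$. For odd $n$, we have $\beta_1^* + \rho = n - 2k_1$ and $\beta_j^* \le n - 2k_j - 1$ for $j \ge 2$, so the right side is at most $\sum (n - 1 - 2k_j) + 2$. In both cases \eqref{count} gives $c \le r\lfloor n/2 \rfloor + 1$.

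\medskip\noindent
CASE 2: $0 \in \Omega$.

Then $n$ is even. The complement in $R_0$ of a central set is central, so $\theta(\eta(R_0)) \in \Omega$ as well. With $h = \sum_{i \le l} \theta(h_i)$, \eqref{total} gives
\[
\theta(\beta) - 2h \le \rho.
\]
This time we take as pieces the $h$ individual terms of the pure parts, the $l$ other parts of $W_1, \ldots, W_l$, and the sets $Y_i \cap U$ for $l < i < t$. These are $h + t - 1$ pieces.

Let $Y$ be a nonempty union of pieces. Case (ii) is impossible, because $(R_0 \cap U) \setminus Y$ is a nonempty subset of $R_0 \cap U$. In case (iii) we have $Y \cap R_0 = \emptyset$, so $\eta(Y) \in \N_0^r \setminus \{0\}$ and $\eta(Y)_j = \beta_j > 0$ for some $j$. Thus $\prod_j \prod_{u=1}^{\beta_j} (\eta(Y)_j - u)$ vanishes precisely when $Y \ne \emptyset$, and so $h + t - 1 \le \theta(\beta)$. Combining the two inequalities, we get
\[
2(t-1) \le 2\theta(\beta) - 2h \le \theta(\beta) + \rho = \sum_j (n - 2k_j).
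\]
By \eqref{count}, $c \le rn/2 + 1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{5.2}]
1. This follows from Theorem \ref{5.1}, \eqref{known} and \cite{GY}.

2. Write $G = \Z^r / (2m\Z^r + \Z(m, \ldots, m))$. Let $f_1, \ldots, f_r$ be the images of the unit vectors, and put $S = f_1^m \cdot \ldots \cdot f_r^m$. The relations between the $f_j$ with coefficients in $[-m,m]$ are $0$ and the vectors $(\pm m, \ldots, \pm m)$. Hence $S$ is an atom and $\mathsf L(S(-S)) = \{2, rm\}$, so $\daleth(G) \ge rm$. Since $G$ is isomorphic to a proper subgroup of $C_n^r$, Theorem \ref{5.1} gives $\mathsf c(G) \le rm$. We conclude as in part 1.
\end{proof}

\end{document}
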